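\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}{Corollary}[lem]

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{eg}{Example}

\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\renewcommand{\labelenumi}{{\rm(\theenumi)}}

\begin{document}

\title{Exact increments of devil's staircases from rotations
and the critical irrationality base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta(\alpha)$ be the base in which the mechanical word of slope
$\alpha$ represents $1$. Kwon decided the differentiability of $\Delta$ at
an irrational $\alpha$ unless the irrationality base of $\alpha$ equals
$\Delta(\alpha)$, and asked about the remaining case. We compute all four
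Dini derivatives at every irrational point. The derivative exists if and
only if the convergents $p_n/q_n$ of $\alpha$ satisfy
$q_nq_{n+1}=o(\Delta(\alpha)^{q_n})$, and it is then zero. The critical case
occurs, with any prescribed pair of upper Dini derivatives, on a set whose
Hausdorff measures we determine. The same results hold for staircases
generated by nonlinear contractions.
\end{abstract}

\section{Introduction}

Fix a slope $x>0$ and an intercept $\rho\in\mathbb{R}$. The orbit of $\rho$
under the rotation by $x$ can be recorded by counting the integers that its
lift passes at each step:
$$w_n(x,\rho)=\lceil nx+\rho\rceil-\lceil (n-1)x+\rho\rceil,\qquad n\geq1.$$
The sequence $w(x,\rho)=(w_n(x,\rho))_{n\geq1}$ is an \textit{upper
mechanical word}, and a \textit{Sturmian word} when $x$ is irrational
\cite{Lo}. We omit $\rho$ when it is zero.

Such a word can also be read as a string of digits. There is exactly one
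$\beta>1$ for which
$$\sum_{n=1}^\infty w_n(x)\beta^{-n}=1,$$
and we denote it by $\Delta(x)$. For irrational slopes, Chi and Kwon
\cite{CK} showed that these digits form the greedy $\beta$-expansion of $1$
and that $\beta$ is transcendental. The function $\Delta$ was introduced by
Kwon \cite{Kw08}. It increases strictly, jumps at each positive rational,
and is continuous at each irrational.

The behavior of $\Delta$ near an irrational $\alpha$ depends on the
convergents $p_n/q_n$ of $\alpha$. Sondow's \textit{irrationality base}
$\theta(\alpha)\in[1,\infty]$ is given by
\begin{equation}\label{theta}
\log\theta(\alpha)=\limsup_{p/q\to\alpha}\frac1q\log\frac1{|\alpha-p/q|}
=\limsup_{n\to\infty}\frac{\log q_{n+1}}{q_n};
\end{equation}
see \cite{Son} and \cite[Section 4]{Kw08}. The main theorem of \cite{Kw08}
states that $\Delta'(\alpha)=0$ when $\theta(\alpha)<\Delta(\alpha)$, and
that there is no finite derivative when $\theta(\alpha)>\Delta(\alpha)$.
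Whether the derivative can be infinite in the second case is left undecided
there. That paper ends with two questions: can $\theta(\alpha)$ equal
$\Delta(\alpha)$, and can $\Delta'(\alpha)$ be finite and positive?

We answer the first question affirmatively and the second negatively. Let
$Q(\alpha,x)$ be the least denominator of a fraction between $\alpha$ and
$x$, the left endpoint included. For every irrational $\alpha>0$, with
$\beta=\Delta(\alpha)$, we prove the following.
\renewcommand{\theenumi}{\roman{enumi}}
\begin{enumerate}
\item As $x\to\alpha$,
$$|\Delta(x)-\Delta(\alpha)|\sim\kappa\,\beta^{-Q(\alpha,x)},\qquad
\kappa=\frac{\beta-1}{\sum_{n\geq1}n\,w_n(\alpha)\beta^{-n}}.$$
\item Both lower Dini derivatives of $\Delta$ at $\alpha$ vanish. The upper
right and upper left ones are, respectively,
$$\kappa\limsup_{n\ \mathrm{odd}}\frac{q_nq_{n+1}}{\beta^{q_n}}
\qquad\text{and}\qquad
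\kappa\limsup_{n\ \mathrm{even}}\frac{q_nq_{n+1}}{\beta^{q_n}}.$$
\item $\Delta$ is differentiable at $\alpha$ if and only if
$q_nq_{n+1}=o(\beta^{q_n})$. A one-sided derivative at $\alpha$, finite or
infinite, can only be $0$.
\end{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}

We then show that every pair in $[0,\infty]^2$ is the pair of upper Dini
derivatives at some $\alpha$ with $\theta(\alpha)=\Delta(\alpha)$. For each
pair and each gauge $f$, the set of such $\alpha$ has Hausdorff $f$-measure
zero if $\sum qf(e^{-q})$ converges. Otherwise it has non-$\sigma$-finite
measure in every interval (Theorem \ref{Critical}).

None of this depends on the linearity of $\beta$-expansions. We prove it for
staircases obtained by reading mechanical words through a smooth family of
two interval contractions, under transversality and nondegeneracy
conditions. The number $\log\beta$ is then replaced by a Lyapunov exponent.

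Several related staircases have been studied. Bullett and Sentenac \cite{BS}
kept the base equal to $2$, and Kwon examined the singular functions that
arise when mechanical words are read in a given base \cite{Kw13} or as
continued fractions \cite{Kw19}. The closest precedent for (i) is due to
Janson and \"Oberg \cite[Lemma 5.1]{JO}. They show that in a fixed base
$\beta$ the increments lie between two constant multiples of $\beta^{-Q}$,
and use this to measure the range of the staircase. Their estimate would
suffice for the fixed-base analogue of (iii), but it does not give the values
of the Dini derivatives. Numbers with an exactly prescribed order of
approximation go back to Jarn\'{\i}k \cite{Ja}. Their Hausdorff dimension
was studied by Bugeaud \cite{Bu}, and their Hausdorff measures by Tan, Tian,
Wang and Wu \cite{TTWW}. In our problem the prescribed order depends on the
number being constructed and on the side of approach. We therefore give a
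direct construction, modeled on these works and on the mass transference
principle of Beresnevich and Velani \cite{BV}.

\section{Mechanical words and least denominators}

We fix an integer $b\geq1$ and put $a=b-1$, $A=\{a,b\}$. Mechanical words
with slope in $(a,b)$ belong to $A^{\mathbb N}$, which carries the product
topology and the shift $\sigma$. For a finite word $u$, we write $\tilde u$
for its reversal and $u^\omega$ for $uuu\cdots$. If $\alpha\in(a,b)$ is
irrational, then $w(\alpha)=bc_\alpha$, where the \textit{characteristic
word} $c_\alpha$ has $j$'th letter
$\lceil(j+1)\alpha\rceil-\lceil j\alpha\rceil$. Fractions are always in
lowest terms, and $X\sim Y$ means $X/Y\to1$.

For $x<y$, let $Q(x,y)=Q(y,x)$ be the least denominator of a fraction in
$[x,y)$. Since $\lceil ny\rceil-\lceil nx\rceil$ counts the integers in
$[nx,ny)$, the words $w(x)$ and $w(y)$ first differ at position $Q(x,y)$.
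If $x$ tends to an irrational $\alpha$, then $Q(\alpha,x)\to\infty$, and so
$w(x)\to w(\alpha)$.

The first lemma describes both words around that position. It is a local
form of the classical factorization of Christoffel words through palindromes
\cite{Lo}.

\begin{lem}\label{Words}
Let $\alpha\in(a,b)$ be irrational, and let $u$ be the prefix of $c_\alpha$
of length $L\geq1$. For $x\neq\alpha$ in $(a,b)$, put
$x_-=\min\{\alpha,x\}$, $x_+=\max\{\alpha,x\}$ and $q=Q(\alpha,x)$. Let
$p/q\in[x_-,x_+)$, and let $z$ be the prefix of $c_\alpha$ of length $q-2$.
If $x$ is close enough to $\alpha$, then the following hold.
\begin{enumerate}
\item $|q\alpha-p|\leq1/L$.
\item $z$ begins with $u$ and ends with $\tilde u$.
\item $w(x_-)$ begins with $bz\,ab\,u$, $w(x_+)$ begins with $bz\,ba\,u$,
and $w(p/q)=b(zab)^\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p'/q'<p/q<p''/q''$ be consecutive Farey fractions of order $q$. The two
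gaps are $1/(qq')$ and $1/(qq'')$. As $q',q''<q$, the minimality of $q$
gives $[x_-,x_+]\subset[p'/q',p''/q'']$. Hence
$$|qy-p|\leq1/\min\{q',q''\}\qquad\text{for }y\in[x_-,x_+].$$
When $x\to\alpha$, both $p'/q'$ and $p''/q''$ tend to the irrational number
$\alpha$, so $q',q''\to\infty$. This proves (a). It also shows that
$(q\pm j)y=p\pm j\alpha+o(1)$ for each fixed $j$, uniformly in
$y\in[x_-,x_+]$. For $x$ close to $\alpha$ we thus have $q\geq L+2$ and
$$\lceil(q+j)y\rceil=p+\lceil j\alpha\rceil,\qquad
\lceil(q-j)y\rceil=p+1-\lceil j\alpha\rceil,\qquad 1\leq j\leq L+1.$$
So for $1\leq j\leq L$, both $w_{q+1+j}(y)$ and $w_{q-j}(y)$ equal the
$j$'th letter of $c_\alpha$. All the words $w(y)$ begin with $bz$, and (b)
follows. Finally $\lceil qx_-\rceil=p$ and $\lceil qx_+\rceil=p+1$. By the
case $j=1$, the letters in positions $q,q+1$ are therefore $ab$ for $y=x_-$
and $y=p/q$, and $ba$ for $y=x_+$. Since $w(p/q)$ has period $q$, we
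obtain (c).
\end{proof}

To treat nonlinear maps we need ergodic sums of length $q$ with an error
tending to zero. A bounded error, as in the Denjoy--Koksma inequality, would
lose the constant $\kappa$.

\begin{lem}\label{Sums}
Let $0<\gamma<1$. Suppose that $h:A^{\mathbb N}\to\mathbb R$ satisfies
$|h(v)-h(v')|\leq C\gamma^n$ whenever $v$ and $v'$ share their first
$n\geq0$ letters. For $x\in(a,b)$ put
$$M_h(x)=\int_0^1h(w(x,\rho))\,d\rho.$$
\begin{enumerate}
\item $|M_h(x)-M_h(y)|\leq C(1-\gamma)^{-2}|x-y|$.
\item With $\alpha$, $q$ and $z$ as in Lemma \ref{Words},
$$\sum_{j=0}^{q-1}h\bigl(\sigma^j(zab\,c_\alpha)\bigr)=qM_h(\alpha)+o(1)
\qquad\text{as }x\to\alpha.$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $w(x,\rho)$ and $w(y,\rho)$ first differ at position $n$, then
$\lceil nx+\rho\rceil\neq\lceil ny+\rho\rceil$. The set of such
$\rho\in[0,1]$ has measure at most $n|x-y|$. Hence
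$|M_h(x)-M_h(y)|\leq\sum_{n\geq1}C\gamma^{n-1}n|x-y|$.

(b) The word $w(p/q,\rho)$ depends only on $\rho$ modulo $1$, is constant on
each interval $((k-1)/q,k/q]$, and equals $\sigma^jw(p/q)$ at $\rho=jp/q$.
Fix $L$ and take $x$ as in Lemma \ref{Words}. Then
$$qM_h(p/q)=\sum_{j=0}^{q-1}h\bigl(\sigma^j(zab)^\omega\bigr).$$
The words $(zab)^\omega$ and $zab\,c_\alpha$ share their first $q+L$
letters, so this sum differs from the one in (b) by at most
$C\gamma^L/(1-\gamma)$. By Part (a) and Lemma \ref{Words}(a), we also have
$q|M_h(p/q)-M_h(\alpha)|\leq C(1-\gamma)^{-2}/L$. Since $L$ is arbitrary,
the claim follows.
\end{proof}

\section{Mechanical staircases and their increments}

Let $P$ and $I$ be compact intervals, and let $g_a,g_b:P\times I\to I$ be
of class $C^2$. We write $g_{d,t}=g_d(t,\cdot)$ and assume
$$0<|g_{d,t}'(y)|\leq\gamma<1\qquad(d\in A,\ t\in P,\ y\in I).$$
For a finite word $v=v_1\cdots v_n$ put
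$g_{v,t}=g_{v_1,t}\circ\cdots\circ g_{v_n,t}$. The functions
$\log|g'_{d,t}(y)|$ are Lipschitz on $P\times I$. The chain rule and a
geometric series therefore give the usual distortion bound
\begin{equation}\label{distortion}
\left|\log\frac{g'_{v,t}(y)}{g'_{v,t}(y')}\right|\leq C|y-y'|,
\end{equation}
with $C$ independent of $v$ and $t$.

An infinite word $v$ represents the point
$\pi_t(v)=\lim_n g_{v_1\cdots v_n,t}(y)$, which does not depend on $y\in I$.
The $t$-derivatives of these compositions converge uniformly, and
$$\partial_t\pi_t(v)=\sum_{n=1}^\infty
g'_{v_1\cdots v_{n-1},t}\bigl(\pi_t(\sigma^{n-1}v)\bigr)\,
(\partial_tg_{v_n})\bigl(t,\pi_t(\sigma^nv)\bigr).$$
Thus $\pi_t(v)$ and $\partial_t\pi_t(v)$ are continuous on
$P\times A^{\mathbb N}$. Given a $C^1$ function $\xi:P\to\mathbb R$, we put
$F(t,v)=\pi_t(v)-\xi(t)$.

\begin{defn}
Let $J\subset(a,b)$ be an open interval. A function $S:J\to P$ is a
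\textit{mechanical staircase} if $F(S(x),w(x))=0$ for all $x\in J$, and if
at each irrational $\alpha\in J$, with $t=S(\alpha)$,
\begin{itemize}
\item[(S1)] $S$ is continuous at $\alpha$,
\item[(S2)] $\partial_tF(t,w(\alpha))\neq0$,
\item[(S3)] $\pi_t(ab\,c_\alpha)\neq\pi_t(ba\,c_\alpha)$.
\end{itemize}
\end{defn}

By compactness of $P$, Condition (S1) is automatic when
$F(\cdot,w(\alpha))$ has only one zero.

Put $h_t(v)=-\log|g'_{v_1,t}(\pi_t(\sigma v))|$. These functions lie between
two positive constants, satisfy the hypothesis of Lemma \ref{Sums} uniformly
in $t$, and are uniformly Lipschitz in $t$. We define the
\textit{multiplier} $\lambda$ of $S$ by
$$\log\lambda(x)=\int_0^1h_{S(x)}(w(x,\rho))\,d\rho,\qquad x\in J.$$
Its values lie in a compact subset of $(1,\infty)$, and Lemma \ref{Sums}(a)
gives
\begin{equation}\label{multiplier}
|\log\lambda(x)-\log\lambda(y)|\leq C\bigl(|x-y|+|S(x)-S(y)|\bigr).
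\end{equation}

\begin{rmk}\label{DeltaIsMechanical}
The function $\Delta$ is a mechanical staircase on every open interval
$J\subset(a,b)$ with $\inf J>0$. Indeed, choose
$P=[t_0,t_1]\subset(1,\infty)$ containing $\Delta(J)$, and take
$$I=[0,b/(t_0-1)],\qquad g_d(t,y)=(d+y)/t,\qquad\xi\equiv1.$$
Then $\pi_t(v)=\sum v_nt^{-n}$, so that $\partial_tF(t,w(\alpha))<0$ on $P$
and $\pi_t(ba\,c_\alpha)-\pi_t(ab\,c_\alpha)=t^{-1}-t^{-2}$. Here
$h_t\equiv\log t$, and so $\lambda=\Delta$.
\end{rmk}

\begin{thm}\label{Increment}
Let $S$ be a mechanical staircase on $J$. There is a continuous function
$\kappa:J\setminus\mathbb Q\to(0,\infty)$ such that, for every irrational
$\alpha\in J$,
$$|S(x)-S(\alpha)|\sim\kappa(\alpha)\,\lambda(\alpha)^{-Q(\alpha,x)}
\qquad\text{as }x\to\alpha.$$
For $S=\Delta$ and $\beta=\Delta(\alpha)$, one has
$\kappa(\alpha)=(\beta-1)/\sum_{n\geq1}nw_n(\alpha)\beta^{-n}$.
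\end{thm}

\begin{proof}
Fix $t=S(\alpha)$ and drop it from $g_{v,t}$, $\pi_t$ and $h_t$. Put
$c=c_\alpha$, $y_-=\pi(abc)$ and $y_+=\pi(bac)$. If $u$ is the prefix of $c$
of length $L\geq0$, let
$$R_L=\frac{g_{\tilde u}(y_+)-g_{\tilde u}(y_-)}{g'_{\tilde u}(y_-)}.$$
By (S3), $R_0=y_+-y_-\neq0$. Passing from $L$ to $L+1$ applies one more map
to two points at distance $O(\gamma^L)$. So the mean value theorem and
(\ref{distortion}) give $R_{L+1}/R_L=e^{O(\gamma^L)}$. Hence $R_L$ converges,
uniformly in $\alpha$, to a limit $R\neq0$.

Now let $x\to\alpha$, with the notation of Lemma \ref{Words}, and put
$y'_\pm=\pi(\sigma^{q-1}w(x_\pm))$. That lemma shows that
$$y'_\pm\to y_\pm\qquad\text{and}\qquad\pi(w(x_\pm))=g_b(g_z(y'_\pm)).$$
For fixed $L$ we can eventually write $z=z'\tilde u$. Applying the mean value
theorem and (\ref{distortion}) to $g_{z'}$ on the interval
$g_{\tilde u}(I)$, we find
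$$\frac{g_z(y'_+)-g_z(y'_-)}{g'_z(y_-)}
=e^{O(\gamma^L)}\,
\frac{g_{\tilde u}(y'_+)-g_{\tilde u}(y'_-)}{g'_{\tilde u}(y_-)}
=e^{O(\gamma^L)}\bigl(R_L+o(1)\bigr).$$
As $L$ is arbitrary, the left-hand side tends to $R$. Its denominator is
evaluated by the chain rule and Lemma \ref{Sums}(b):
$$|g'_z(y_-)\,g'_{ab}(\pi(c))|
=\exp\Bigl(-\sum_{j=0}^{q-1}h(\sigma^j(zabc))\Bigr)
\sim\lambda(\alpha)^{-q}.$$
Both points $g_z(y'_\pm)=\pi(\sigma w(x_\pm))$ tend to $\pi(c)$, so the
outer map $g_b$ multiplies their difference by $g_b'(\pi(c))(1+o(1))$.
Altogether,
\begin{equation}\label{frozen}
|\pi(w(x))-\pi(w(\alpha))|\sim
\left|\frac{R\,g'_b(\pi(c))}{g'_{ab}(\pi(c))}\right|\lambda(\alpha)^{-q}.
\end{equation}

It remains to move the parameter. Since $F(t,w(\alpha))=F(S(x),w(x))=0$,
there is $t'$ between $t$ and $S(x)$ with
$$\pi(w(x))-\pi(w(\alpha))=F(t,w(x))=\partial_tF(t',w(x))\,(t-S(x)).$$
By (S1) and (S2), $\partial_tF(t',w(x))$ tends to
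$\partial_tF(t,w(\alpha))\neq0$. So (\ref{frozen}) proves the asymptotic
formula with
$$\kappa(\alpha)=\left|\frac{R\,g'_b(\pi(c))}
{g'_{ab}(\pi(c))\,\partial_tF(t,w(\alpha))}\right|.$$
This is continuous on $J\setminus\mathbb Q$, because $S(\alpha)$ and
$c_\alpha$ are continuous there and $R_L\to R$ uniformly. For $S=\Delta$ we
have $R=\beta^{-1}-\beta^{-2}$, $g_b'/g_{ab}'=\beta$ and
$\partial_tF=-\sum nw_n(\alpha)\beta^{-n-1}$, which gives the stated value.
\end{proof}

The next consequence lets us predict $\lambda(\alpha)^q$ from a good
approximation $p/q$. We will use it to construct critical points.

\begin{coro}\label{Predict}
If fractions $p/q$ tend to an irrational $\alpha\in J$ and satisfy
$|\alpha-p/q|\leq q^{-2}$, then $\lambda(p/q)^q\sim\lambda(\alpha)^q$.
\end{coro}

\begin{proof}
A fraction with denominator less than $q$ is at distance more than $q^{-2}$
from $p/q$. So $Q(\alpha,p/q)\geq q$. By the theorem and (\ref{multiplier}),
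$$q\,|\log\lambda(p/q)-\log\lambda(\alpha)|
=O\bigl(q^{-1}+q\lambda(\alpha)^{-q}\bigr)\to0.$$
\end{proof}

\section{Analysis on staircases and continued fractions}

In this section $S$ is a mechanical staircase on $J$, and
$\alpha=[a_0;a_1,a_2,\ldots]\in J$ is irrational. We use some standard facts
on its convergents \cite{Kh}. One has $p_n/q_n>\alpha$ exactly for odd $n$,
and
\begin{equation}\label{cf}
\left|\alpha-\frac{p_{n-1}}{q_{n-1}}\right|
=\frac1{q_{n-1}(q_n+v_nq_{n-1})},\qquad v_n=[0;a_{n+1},a_{n+2},\ldots].
\end{equation}
A fraction strictly between $p_{n-1}/q_{n-1}$ and $p_n/q_n$ has denominator
at least $q_{n-1}+q_n$. A fraction $p/q$ that is not a convergent satisfies
$|\alpha-p/q|\geq1/(2q^2)$.

By Theorem \ref{Increment}, the smallest increments of $S$ come from long
intervals free of small denominators. The following lemma of Hurwitz type
provides such intervals on each side of $\alpha$. Let $\phi=(1+\sqrt5)/2$.

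\begin{lem}\label{Hurwitz}
For either choice of sign,
$$\limsup_{x\to\alpha\pm}Q(\alpha,x)^2|x-\alpha|\geq
\frac{\phi^4}{\sqrt5}=3.065\ldots,$$
with equality if and only if $a_n=1$ for all large $n$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the upper limit. Throughout the proof, $n$ is large and of
the parity for which $p_{n-1}/q_{n-1}$ lies on the chosen side of $\alpha$.
Put $u_n=q_{n-1}/q_n=1/(a_n+u_{n-1})$. Taking $x$ between $\alpha$ and
$p_{n-1}/q_{n-1}$, arbitrarily close to the latter, we get
$\Lambda\geq\limsup G_n$, where
$$G_n=(q_{n-1}+q_n)^2\left|\alpha-\frac{p_{n-1}}{q_{n-1}}\right|
=\left(1+\frac1{u_n}\right)\frac{1+u_n}{1+u_nv_n}.$$

Suppose that $\Lambda<3.1$, so that $G_n<3.1$ for all our $n$. From
$G_n>1+a_n$ we get $a_n\leq2$. The same holds for $a_{n+2}$, whence
$v_n<3/4$. If $a_n=2$, then $1/3\leq u_n\leq1/2$ and
$G_n\geq3\cdot\frac{16}{15}>3.1$. Thus $a_n=1$ for all our $n$, and
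$$G_n=\frac{(2+u_{n-1})^2}{1+u_{n-1}+v_n},\qquad
v_n<\frac1{a_{n+1}+1/2}.$$
This expression for $G_n$ increases with $u_{n-1}$. If $a_{n+1}\geq3$, then
$G_n>28/9>3.1$. So $a_{n+1}\leq2$, and likewise $a_{n-1}\leq2$, which gives
$u_{n-1}\geq1/3$. If now $a_{n+1}=2$, then $G_n>245/78>3.1$. Hence all
partial quotients are eventually $1$.

Conversely, assume that they are eventually $1$. Then $u_n,v_n\to1/\phi$ and
$G_n\to\phi^4/\sqrt5$. Any $x$ near $\alpha$ on the chosen side satisfies
$$|p_{n+1}/q_{n+1}-\alpha|<|x-\alpha|\leq|p_{n-1}/q_{n-1}-\alpha|$$
for one of our $n$. Then $Q(\alpha,x)\leq q_{n+1}=q_{n-1}+q_n$, and so
$Q(\alpha,x)^2|x-\alpha|\leq G_n$. Therefore $\Lambda=\phi^4/\sqrt5$.
\end{proof}

For $\eta>0$ we put
$$D^\pm_\eta S(\alpha)=\limsup_{x\to\alpha\pm}
\frac{|S(x)-S(\alpha)|}{|x-\alpha|^\eta}.$$
When $S$ is increasing, $D_1^\pm S$ are its upper Dini derivatives.

\begin{thm}\label{Dini}
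Write $\kappa=\kappa(\alpha)$ and $\lambda=\lambda(\alpha)$, and let
$\eta>0$.
\begin{enumerate}
\item For either choice of sign,
$$\limsup_{x\to\alpha\pm}|x-\alpha|^{1/2}\log\frac1{|S(x)-S(\alpha)|}
\geq5^{-1/4}\phi^2\log\lambda,$$
with equality if and only if $a_n=1$ for all large $n$. In particular,
$$\liminf_{x\to\alpha\pm}\frac{|S(x)-S(\alpha)|}{|x-\alpha|^\eta}=0.$$
\item With $n$ odd for the sign $+$ and even for the sign $-$,
$$D^\pm_\eta S(\alpha)
=\kappa\limsup_{p/q\to\alpha\pm}\frac{\lambda^{-q}}{|\alpha-p/q|^\eta}
=\kappa\limsup_n\frac{(q_nq_{n+1})^\eta}{\lambda^{q_n}}.$$
\end{enumerate}
\end{thm}

\begin{proof}
(a) Theorem \ref{Increment} gives
$-\log|S(x)-S(\alpha)|=Q(\alpha,x)\log\lambda+O(1)$. Now apply Lemma
\ref{Hurwitz}.

(b) Given $x$, the fraction $p/q$ of Lemma \ref{Words} lies on the same side
of $\alpha$ as $x$, and $|x-\alpha|\geq|p/q-\alpha|$. So Theorem
\ref{Increment} gives the first equality with $\leq$ in place of $=$. For the
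reverse inequality, given any $p/q$ near $\alpha$, take
$x=\alpha+(1+1/q)(p/q-\alpha)$. Then $Q(\alpha,x)\leq q$ and
$|x-\alpha|\sim|p/q-\alpha|$.

As for the second equality, fractions that are not convergents contribute at
most $(2q^2)^\eta\lambda^{-q}$, which tends to $0$. Indices with
$q_{n+1}\leq q_n^2$ likewise contribute $0$ to both upper limits. Along the
remaining indices, (\ref{cf}) gives $|\alpha-p_n/q_n|\sim1/(q_nq_{n+1})$.
\end{proof}

Following \cite{Kw08}, the \textit{Lipschitz order} of $S$ at $\alpha$ is the
supremum of the $\eta\geq0$ with $S(x)-S(\alpha)=O(|x-\alpha|^\eta)$. For
$S=\Delta$, the formula in Part (c) below is stated in \cite{Kw08} in the
range $\theta(\alpha)<\Delta(\alpha)$.

\begin{coro}\label{Criterion}
The following hold at every irrational $\alpha\in J$.
\begin{enumerate}
\item If $S$ has a one-sided derivative at $\alpha$, finite or infinite,
then it is $0$.
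\item $S$ is differentiable at $\alpha$ if and only if
$q_nq_{n+1}=o(\lambda(\alpha)^{q_n})$.
\item The Lipschitz order of $S$ at $\alpha$ is
$\log\lambda(\alpha)/\log\theta(\alpha)\in[0,\infty]$.
\end{enumerate}
\end{coro}

\begin{proof}
Part (a) follows from Theorem \ref{Dini}(a). Differentiability is thus
equivalent to $D_1^+S(\alpha)=D_1^-S(\alpha)=0$, which gives (b). By
(\ref{theta}), both $D^\pm_\eta S(\alpha)$ vanish if
$\theta(\alpha)^\eta<\lambda(\alpha)$, and at least one is infinite if
$\theta(\alpha)^\eta>\lambda(\alpha)$. This gives (c).
\end{proof}

Since $\Delta$ is discontinuous at the positive rationals, there is no point
at which $0<\Delta'<\infty$. This answers Kwon's second question.

\section{The critical set and Hausdorff measures}

A \textit{gauge} is a continuous nondecreasing function
$f:(0,\infty)\to(0,\infty)$ such that $f(0+)=0$ and $f(r)/r$ is
nonincreasing. We denote the associated Hausdorff measure by
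$\mathcal H^f$, and Lebesgue measure by $|\cdot|$. For $C>0$, the series
$\sum_q qf(e^{-Cq})$ converges exactly when $\int_0^\infty sf(e^{-Cs})\,ds$
does. Its convergence is therefore independent of $C$.

We need Khintchine's theorem in the following form; see \cite{BDV}.

\begin{prop}\label{Khintchine}
Let $\psi:\mathbb N\to(0,\infty)$ be nonincreasing, with $\psi(q)\to0$ and
$\sum q\psi(q)=\infty$. Then almost every real $y$ satisfies
$|y-p/q|<\psi(q)$ for infinitely many fractions $p/q$.
\end{prop}

Let $J$ be a bounded open interval. Suppose that two positive numbers
$\delta_+(r)$ and $\delta_-(r)$ are attached to each fraction $r=p/q\in J$,
and that for some $C_1,C_2>0$,
\begin{equation}\label{size}
e^{-C_2q}\leq\delta_\pm(r)\leq e^{-C_1q}\qquad\text{for all large }q.
\end{equation}
The two \textit{windows} of $r$ are the intervals
$$W_\pm(r)=\{y:\ \delta_\pm(r)\leq\pm(r-y)\leq(1+1/q)\,\delta_\pm(r)\}.$$

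\begin{lem}\label{Cantor}
Let $f$ be a gauge with $\sum qf(e^{-q})=\infty$. There is a compact set
$K\subset J\setminus\mathbb Q$ of non-$\sigma$-finite $\mathcal H^f$-measure
such that each $\alpha\in K$ admits fractions $r_1,r_2,\ldots$ in $J$, with
strictly increasing denominators, for which
\begin{enumerate}
\item $\alpha\in W_+(r_k)$ for even $k$, and $\alpha\in W_-(r_k)$ for odd $k$;
\item $|\alpha-p/q|\geq q^{-4}/4$ for every other fraction with $q$
sufficiently large.
\end{enumerate}
\end{lem}

\begin{proof}
\textit{A supply of fractions.} Put $C=C_2+1$, so that
$|W_\pm(p/q)|\geq e^{-Cq}$ for large $q$. Let
$$\psi_0(q)=\min\{f(e^{-Cq}),q^{-2}\},\qquad
\psi(q)=\frac{\psi_0(q)}{1+\sum_{n\leq q}n\psi_0(n)}.$$
Both functions are nonincreasing. The series $\sum q\psi_0(q)$ diverges. This
is clear unless $\psi_0(N)=N^{-2}$ for infinitely many $N$, and in that case
each block $N/2<q\leq N$ contributes at least $1/4$. By the Abel--Dini
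theorem, $\sum q\psi(q)$ diverges too. Moreover
\begin{equation}\label{psi}
\psi(q)\leq q^{-2},\qquad\psi(q)=o(f(e^{-Cq})).
\end{equation}

For $r=p/q$ put $B(r)=[r-\psi(q),r+\psi(q)]$, and call $r$
\textit{available} if $\psi(q)\geq q^{-3}$. By the Borel--Cantelli lemma,
almost every $y$ satisfies $|y-p/q|\leq q^{-3}$ only finitely often. So by
Proposition \ref{Khintchine}, almost every $y$ lies in $B(r)$ for infinitely
many available $r$. If $r\in J$ is available and $q$ is large, then by
(\ref{size}) its windows lie within distance $\psi(q)/2$ of $r$.

\medbreak\noindent
\textit{The good part of a window.} Let $W=W_\pm(r)$ and
$\delta=\delta_\pm(r)$, where $r=p/q$ and $q$ is large. Let $G(W)$ be the set
of $y\in W$ such that
$$|y-p'/q'|\geq(q')^{-4}\qquad\text{for all }p'/q'\neq r\text{ with }q'\geq q.$$
Denominators $q'\leq1/(4q\delta)$ impose no restriction, since for them
$$|y-p'/q'|\geq\frac1{qq'}-2\delta\geq\frac1{2qq'}\geq(q')^{-4}
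\qquad(y\in W).$$
The other denominators remove a set of measure
$O\bigl(\sum_{q'>1/(4q\delta)}(q')^{-3}\bigr)=O(q^2\delta^2)$. As
$|W|=\delta/q$ and $q^3\delta\to0$, we have $|G(W)|\geq|W|/2$ for large $q$.
From now on we use only denominators large enough for all the above
estimates.

\medbreak\noindent
\textit{The construction.} Level $0$ consists of one compact interval
$W\subset J$ of positive length, with $G(W):=W$ and mass $m(W)=1$. Suppose
that $W$ is an interval of level $k-1$. Consider the intervals
$B(r)\subset W$ that meet $G(W)$, where $r$ is available and its denominator
exceeds a bound to be chosen. They form a Vitali cover of almost all of
$G(W)$. Hence we can select finitely many disjoint ones, of total length
$\Sigma\geq|W|/4$. Each selected $r$ gives an interval $W'$ of level $k$,
namely $W_+(r)$ if $k$ is even and $W_-(r)$ if $k$ is odd. We assign to it
the mass
\begin{equation}\label{mass}
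m(W')=m(W)\frac{|B(r)|}{\Sigma}\leq4\,m(W)\frac{|B(r)|}{|W|}.
\end{equation}
We choose the bound larger than the denominator belonging to $W$, if there is
one, and so large that
\begin{equation}\label{small}
m(W')\leq f(|W'|)/k.
\end{equation}
This is possible by (\ref{psi}), since $|B(r)|=2\psi(q)$ and
$|W'|\geq e^{-Cq}$. Let $K$ be the set of points lying in an interval of every
level. The masses define a probability measure $\nu$ on $K$.

\medbreak\noindent
\textit{Approximation.} Let $\alpha\in K$, and let $W_k$ be the interval of
level $k$ containing it. Let $r_k$ be the fraction belonging to $W_k$, and
$n_k$ its denominator. Then (a) holds, and $\alpha$ is irrational because
$0<|\alpha-r_k|\leq n_k^{-2}$ for all $k$. Let $p/q$ be any other fraction
with $q\geq n_1$, say $n_k\leq q<n_{k+1}$. Put $s=|p/q-r_{k+1}|$, so that
$s\geq n_{k+1}^{-2}\geq\psi(n_{k+1})$. Choosing
$y\in B(r_{k+1})\cap G(W_k)$, we get
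$$q^{-4}\leq|y-p/q|\leq2s,\qquad
|\alpha-p/q|\geq s-\psi(n_{k+1})/2\geq s/2.$$
This proves (b).

\medbreak\noindent
\textit{Measure.} Fix $k\geq1$, and let $U$ be an interval shorter than every
gap between intervals of level $k$. If $U$ meets at most one interval of each
level $j\geq k$, then $\nu(U)=0$ by (\ref{small}). Otherwise there is
$j\geq k$ such that $U$ meets exactly one interval $W$ of level $j$ and at
least two of level $j+1$. For each of the latter, $U$ meets both the middle
half and the complement of the corresponding $B(r)$. Hence
$|B(r)|\leq4|U\cap B(r)|$. These $B(r)$ are disjoint subsets of $W$, so
(\ref{mass}), (\ref{small}) and the monotonicity of $f(r)/r$ yield
$$\nu(U)\leq16\,m(W)\frac{|U\cap W|}{|W|}
\leq\frac{16}{k}\,\frac{f(|W|)}{|W|}\,|U\cap W|\leq\frac{16}k\,f(|U|).$$
Thus the outer $\nu$-measure of any set $X$ is at most
$16\,\mathcal H^f(X)/k$, for every $k$. Sets of finite
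$\mathcal H^f$-measure are therefore $\nu$-null, and countably many of them
cannot cover $K$.
\end{proof}

\begin{thm}\label{Critical}
Let $S$ be a mechanical staircase on $J$, and let $f$ be a gauge. For
$\eta>0$ and $\ell_-,\ell_+\in[0,\infty]$, let $E$ be the set of irrational
$\alpha\in J$ such that
$$\theta(\alpha)^\eta=\lambda(\alpha),\qquad
D^-_\eta S(\alpha)=\ell_-,\qquad D^+_\eta S(\alpha)=\ell_+.$$
\begin{enumerate}
\item If $\sum qf(e^{-q})<\infty$, then the set of irrational $\alpha\in J$
with $\theta(\alpha)>1$ is $\mathcal H^f$-null. In particular,
$\mathcal H^f(E)=0$.
\item If $\sum qf(e^{-q})=\infty$, then $E$ has non-$\sigma$-finite
$\mathcal H^f$-measure in every open subinterval of $J$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) If $\theta(\alpha)>1$, then for some $m\in\mathbb N$ the number $\alpha$
lies in infinitely many intervals of center $p/q\in J$ and length
$e^{-q/m}$. There are $O(q)$ such intervals for each $q$, and
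$\sum qf(e^{-q/m})<\infty$. The tails of this series show that for each $m$
the set of such $\alpha$ is $\mathcal H^f$-null.

(b) By continuity, we may replace $J$ by an interval, inside the given
subinterval, on whose irrational points $\kappa$ lies between two positive
constants. For each $r=p/q\in J$, choose an irrational $r^*\in J$ with
$|r^*-r|<1/q$. Put
$$\ell_\pm(q)=\begin{cases}
1/q&\text{if }\ell_\pm=0,\\
\ell_\pm&\text{if }0<\ell_\pm<\infty,\\
q&\text{if }\ell_\pm=\infty,
\end{cases}
\qquad
\delta_\pm(r)=\left(\frac{\kappa(r^*)}{\ell_\pm(q)\,\lambda(r)^q}
\right)^{1/\eta}.$$
Then (\ref{size}) holds. It suffices to show that the set $K$ of Lemma
\ref{Cantor} is contained in $E$.

Let $\alpha\in K$, and let $n_k$ be the denominator of $r_k$. We have
$\kappa(r_k^*)\to\kappa(\alpha)$, and Corollary \ref{Predict} gives
$\lambda(r_k)^{n_k}\sim\lambda(\alpha)^{n_k}$. By Lemma \ref{Cantor}(a),
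$$\frac{\kappa(\alpha)\lambda(\alpha)^{-n_k}}{|\alpha-r_k|^\eta}
\sim\ell_\pm(n_k),$$
where the sign is that of $r_k-\alpha$. Each sign occurs infinitely often.
By Lemma \ref{Cantor}(b), all other fractions contribute $0$ to the upper
limits in Theorem \ref{Dini}(b) and in (\ref{theta}). Hence
$D^\pm_\eta S(\alpha)=\ell_\pm$ and
$\eta\log\theta(\alpha)=\log\lambda(\alpha)$.
\end{proof}

Applied to $\Delta$, this answers Kwon's first question.

\begin{coro}
Let $s>0$, and let $f$ be a gauge equal to $(\log(1/r))^{-s}$ near $0$. Each
of the following sets of positive irrationals is $\mathcal H^f$-null if
$s>2$, and has non-$\sigma$-finite measure in every open subinterval of
$(0,\infty)$ if $s\leq2$:
\begin{enumerate}
\item the set where $\theta=\Delta$ and $\Delta'=0$;
\item the set where $\theta=\Delta$ and $\Delta$ is not differentiable;
\item the set of all irrationals where $\Delta$ is not differentiable;
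\item the set where $\Delta$ has a given Lipschitz order $\eta\in(0,\infty)$.
\end{enumerate}
\end{coro}

\begin{proof}
By Corollary \ref{Criterion}, each set is contained in $\{\theta>1\}$ and
contains, on each interval of Remark \ref{DeltaIsMechanical}, one of the sets
$E$. The series to be tested is $\sum q^{1-s}$.
\end{proof}

\section{Examples}

We first give explicit critical points of $\Delta$, and then three other
staircases covered by our results.

\begin{eg}
Fix $\tau\in\mathbb R$ and integers $a_0\geq0$, $a_1\geq1$. Define
$\alpha=[a_0;a_1,a_2,\ldots]$ recursively by
$$a_{n+1}=\left\lceil q_n^{-\tau}\,\Delta(p_n/q_n)^{q_n}\right\rceil,
\qquad n\geq1.$$
Then $\theta(\alpha)=\Delta(\alpha)$. If $\tau>2$, then $\Delta'(\alpha)=0$.
If $\tau=2$, both upper Dini derivatives equal $\kappa(\alpha)$, so the
difference quotients stay bounded but do not converge. If $\tau<2$, both
upper Dini derivatives are infinite.
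\end{eg}

\begin{proof}
Put $\beta=\Delta(\alpha)$. Corollary \ref{Predict} gives
$a_{n+1}\sim q_n^{-\tau}\beta^{q_n}$, and hence
$q_nq_{n+1}\sim q_n^{2-\tau}\beta^{q_n}$. Now apply (\ref{theta}) and Theorem
\ref{Dini}.
\end{proof}

The analysis in \cite{Kw08} is confined to alphabets of two consecutive
integers. This restriction can be removed.

\begin{eg}
Let $0\leq i<j$ be integers. For $0<x<1$, let $S(x)$ be the root $t>1$ of
$$\sum_{n=1}^\infty\bigl(i+(j-i)w_n(x)\bigr)t^{-n}=1.$$
At irrational points this is the function $f_{i,j}$ of \cite{Kw08}. It is a
mechanical staircase on each interval $(\varepsilon,1)$ with
$0<\varepsilon<1$, and $\lambda=S$.
\end{eg}

\begin{proof}
Since $\sum w_n(x)t^{-n}=(1-t^{-1})\sum\lceil nx\rceil t^{-n}$, the function
$S$ is increasing. On $(\varepsilon,1)$ its values lie in
$P=[S(\varepsilon),j+1]$. Now argue as in Remark \ref{DeltaIsMechanical},
with $I=[0,j/(S(\varepsilon)-1)]$, $g_0(t,y)=(i+y)/t$ and
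$g_1(t,y)=(j+y)/t$.
\end{proof}

If the maps $g_d$ do not depend on $t$, we may take $P=I$ and $\xi(t)=t$.
Then $S(x)=\pi(w(x))$, and only (S3) needs to be checked.

\begin{eg}
Fix $\beta>1$ and take $g_d(y)=(d+y)/\beta$ on $I=[0,b/(\beta-1)]$. The two
points in (S3) differ by $\beta^{-1}-\beta^{-2}$, so
$S(x)=\sum w_n(x)\beta^{-n}$ is a mechanical staircase. At each irrational
$\alpha$, the proof of Theorem \ref{Increment} gives
$$|S(x)-S(\alpha)|\sim(1-\beta^{-1})\,\beta^{-Q(\alpha,x)}.$$
On $(0,1)$, the function $(\beta-1)S$ is the parameter map of contracted
rotations studied in \cite{JO}.
\end{eg}

\begin{eg}
The continued fraction $S(x)=[0;w_1(x),w_2(x),\ldots]$ of \cite{Kw19} is
differentiable at an irrational $\alpha>1$ if and only if
$q_nq_{n+1}=o(\lambda(\alpha)^{q_n})$, where
$$\log\lambda(\alpha)=-2\int_0^1
\log\,[0;w_1(\alpha,\rho),w_2(\alpha,\rho),\ldots]\,d\rho.$$
Theorems \ref{Increment}, \ref{Dini} and \ref{Critical} apply to it as well.
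\end{eg}

\begin{proof}
For $b\geq2$ and $d\in A$, the maps $g_d(y)=1/(d+y)$ send
$I=[\frac1{b+1},\frac{b+1}{b+2}]$ into itself, and $0<|g_d'|=g_d^2<1$ there.
Thus $h(v)=-2\log\pi(v)$. Condition (S3) holds because distinct infinite
continued fractions have distinct values.
\end{proof}

The proof of Lemma \ref{Hurwitz} shows that the least value
$\phi^4/\sqrt5$ is isolated, as is the least point of the Lagrange spectrum.

\medbreak\noindent{\bf Question.} Which values does
$\limsup_{x\to\alpha+}Q(\alpha,x)^2|x-\alpha|$ take as $\alpha$ runs over the
irrationals? By Theorem \ref{Increment}, they describe how flat a mechanical
staircase can be to the right of an irrational point.

\begin{thebibliography}{99}

\bibitem{BDV} V. Beresnevich, D. Dickinson and S. Velani, Measure theoretic
laws for lim sup sets, \textit{Mem. Amer. Math. Soc.} \textbf{179} (2006),
no. 846.

\bibitem{BV} V. Beresnevich and S. Velani, A mass transference principle and
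the Duffin--Schaeffer conjecture for Hausdorff measures, \textit{Ann. of
Math.} \textbf{164} (2006), 971--992.

\bibitem{Bu} Y. Bugeaud, Sets of exact approximation order by rational
numbers, \textit{Math. Ann.} \textbf{327} (2003), 171--190.

\bibitem{BS} S. Bullett and P. Sentenac, Ordered orbits of the shift, square
roots, and the devil's staircase, \textit{Math. Proc. Cambridge Philos. Soc.}
\textbf{115} (1994), 451--481.

\bibitem{CK} D. P. Chi and D. Y. Kwon, Sturmian words, $\beta$-shifts, and
transcendence, \textit{Theoret. Comput. Sci.} \textbf{321} (2004), 395--404.

\bibitem{JO} S. Janson and A. \"Oberg, Logarithmic Hausdorff measures for
contracted rotations, arXiv:2612.36674 (2026).

\bibitem{Ja} V. Jarn\'{\i}k, \"Uber die simultanen diophantischen
Approximationen, \textit{Math. Z.} \textbf{33} (1931), 505--543.

\bibitem{Kh} A. Ya. Khinchin, \textit{Continued Fractions}, University of
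Chicago Press, 1964.

\bibitem{Kw08} D. Y. Kwon, A devil's staircase from rotations and
irrationality measures for Liouville numbers, \textit{Math. Proc. Cambridge
Philos. Soc.} \textbf{145} (2008), 739--756; arXiv:0709.1642.

\bibitem{Kw13} D. Y. Kwon, A two-dimensional singular function via Sturmian
words in base $\beta$, \textit{J. Number Theory} \textbf{133} (2013).

\bibitem{Kw19} D. Y. Kwon, A singular function from Sturmian continued
fractions, \textit{J. Korean Math. Soc.} \textbf{56} (2019).

\bibitem{Lo} M. Lothaire, \textit{Algebraic Combinatorics on Words},
Cambridge University Press, 2002.

\bibitem{Son} J. Sondow, Irrationality measures, irrationality bases, and a
theorem of Jarn\'{\i}k, arXiv:math/0406300 (2004).

\bibitem{TTWW} B. Tan, C. Tian, B. Wang and J. Wu, Hausdorff measures of sets
in exact Diophantine approximation, arXiv:2511.02492 (2025).

\end{thebibliography}

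\end{document}
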